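\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Per}{\mathcal{T}}
\newcommand{\lT}{\lambda_{\mathrm T}}

\title{Sharp thresholds for symmetry breaking in the\\ Gagliardo--Nirenberg--Sobolev inequalities on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gagliardo--Nirenberg--Sobolev inequalities on the circle with power $p>2$ and interpolation exponent $\theta$. We determine when constants remain optimal up to the point where they lose their linear stability: this happens if and only if $\theta\ge\theta_c(p)$. First, $\theta_c=6(p-2)/(p^2+7p-14)$ exactly when $p\le(\sqrt{137}-1)/2$, and in this range we classify all optimizers. Second, $\theta_c$ is the scale-invariant exponent $(p-2)/2p$ exactly when $p\ge p_2\approx9.91$. In between, $\theta_c$ exceeds both values and is the maximum of a function of one variable. Finally, we classify the scale-invariant optimizers for every $p$, and we exhibit a further transition between two nonconstant optimizers.

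The proofs use the phase-plane to reduce the problem to the variations of one scalar function. These are controlled through a convolution equation for the period, whose kernel is explicit and concave.
\end{abstract}

\section{Introduction}

\subsection{Motivation and setting of the problem}

On a compact space, the optimizers of an interpolation inequality are typically constant for small values of a parameter and concentrated for large ones. Linearization shows where constants stop being local minimizers. Whether they are global minimizers up to that point is a harder question, and it decides the order of the phase transition.

Let $\Sp=\R/2\pi\mathbb Z$. Functions are real-valued and norms are taken with respect to $dx/2\pi$. For $p>2$, $\lambda>0$ and $\theta\ge\theta_\star:=\frac{p-2}{2p}$, consider
\begin{equation}\label{eq:mu}
\mu(\theta,\lambda):=\inf_{u\in H^1(\Sp)\setminus\{0\}}\frac{(p-2)\|u'\|_2^2+\lambda\|u\|_2^2}{\|u\|_p^{2/\theta}\,\|u\|_2^{2-2/\theta}}.
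\end{equation}
An \emph{optimizer} is a function attaining the infimum. We identify optimizers that differ by a translation or a nonzero factor. Constants give $\mu\le\lambda$, and symmetry breaks at
\[
\lT:=\inf\{\lambda>0:\ \mu(\theta,\lambda)<\lambda\}.
\]
Testing with $1+\varepsilon\cos x$ shows that $\lT\le\theta$. Equality holds precisely when
\begin{equation}\label{eq:I}
\|u'\|_2^2\ \ge\ \frac{\theta}{p-2}\left(\|u\|_p^{2/\theta}\,\|u\|_2^{2-2/\theta}-\|u\|_2^2\right)\qquad\text{for all }u\in H^1(\Sp)\setminus\{0\}.
\end{equation}
This inequality gets stronger as $\theta$ decreases. For $\theta=1$, it is the one-dimensional case of the classical inequality of \cite{Beckner,BVV}.

Problem \eqref{eq:mu} was studied on spheres of all dimensions by Bou Dagher and Dolbeault \cite{BD}, as a model with transitions of both first and second order. On the circle, their results include the following.
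\begin{itemize}
\item Inequality \eqref{eq:I} holds for $\theta\ge\theta^\#:=\frac{3(p-2)}{4p-7}$ \cite[Theorem 1]{BD}. This comes from the \emph{carr\'e du champ} estimate of Dolbeault and Esteban \cite{DE}.
\item Inequality \eqref{eq:I} fails when $\theta$ is close to $\theta_\star$ and $p$ is below a certain value \cite[Theorem 2]{BD}.
\end{itemize}
The gap between these statements is explored in \cite{BD} through local expansions and numerical computations. To our knowledge, the best exponent in \eqref{eq:I} was not known for any $p$. On the curve $\theta=2/p$, optimizers are energy ground-states of the nonlinear Schr\"odinger equation. For these, Dovetta \cite{D} proved non-uniqueness when $p$ is close to $6$, and Dovetta and Guo \cite{DG} proved uniqueness when $p$ is close to $2$.

We approach \eqref{eq:mu} with the idea used by Agostinho, Correia and Tavares \cite{ACT} for action ground-states on single-knot graphs. Instead of building competitors, they parametrize the relevant bound-states in the phase-plane and read existence and multiplicity from the monotonicity of length functions. Here the role of the length function is played by a \emph{fold function} $\Theta$, which gives the exponent $\theta$ at which the branch of bound-states turns. Its monotonicity depends on the second derivative of the period, so an additional tool is needed.

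\subsection{Description of the main results}

Set
\[
b:=\frac{p}{p-2},\qquad \theta_\bullet:=\frac{6(p-2)}{p^2+7p-14},\qquad p_1:=\frac{\sqrt{137}-1}{2}\approx5.35,
\]
and
\begin{equation}\label{eq:R}
R(p):=\frac{b}{\pi(b-1)(2b-1)}\left(\frac{2b-1}{2b-2}\right)^{2b-2}\frac{\Gamma(b)^2}{\Gamma(b-\frac12)^2},\qquad \mu_\infty:=\theta_\star R(p).
\end{equation}
By Lemma \ref{lem:R}, $R$ is strictly increasing and equals $1$ at a unique $p_2\in(7,10)$. Numerically, $p_2\approx9.91$. Our first result identifies the range of validity of \eqref{eq:I}.

\begin{theorem}\label{thm:main}
For every $p>2$ there is $\theta_c\in[\theta_\star,\theta^\#)$ such that \eqref{eq:I} holds if and only if $\theta\ge\theta_c$. Moreover:
\begin{enumerate}
\item If $2<p\le p_1$, then $\theta_c=\theta_\bullet$.
\item If $p_1<p<p_2$, then $\theta_c>\max\{\theta_\bullet,\theta_\star\}$, and $\theta_c$ is the maximum of the function $\vartheta$ defined in \eqref{eq:vartheta}. For $\theta=\theta_c$, a nonconstant function gives equality in \eqref{eq:I}.
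\item If $p\ge p_2$, then $\theta_c=\theta_\star$.
\end{enumerate}
\end{theorem}

\begin{remark}
The values $\theta_\bullet$ and $p_2$ come from two necessary conditions: an expansion at the bifurcation point and a comparison with concentrating solitons. Both tests are used in \cite{BD}, and we claim no novelty for them. What is new is that the first is sufficient for $p\le p_1$, that the second is sufficient for $p\ge p_2$, and that they are insufficient in between.
\end{remark}

For $p\le p_1$, we describe the optimizers completely.

\begin{theorem}\label{thm:small}
Let $2<p\le p_1$ and $\theta>\theta_\star$.
\begin{enumerate}
\item If $\theta\ge\theta_\bullet$, there is a unique optimizer for every $\lambda>0$. It is constant if and only if $\lambda\le\theta$.
\item If $\theta<\theta_\bullet$, then $0<\lT<\theta$. For $\lambda\ne\lT$ there is a unique optimizer, which is constant if and only if $\lambda<\lT$. For $\lambda=\lT$ there are exactly two, one of them constant.
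\end{enumerate}
\end{theorem}

This dichotomy fails for every $p>p_1$, because a third regime appears.

\begin{theorem}\label{thm:large}
Let $p>p_1$. There exists $\widehat\theta>\theta_c$ with the following properties.
\begin{enumerate}
\item If $\theta\ge\widehat\theta$, there is a unique optimizer for every $\lambda>0$. It is constant if and only if $\lambda\le\theta$.
\item If $\theta_c<\theta<\widehat\theta$, the constant is the only optimizer for $\lambda\le\theta$, and for some $\lambda>\theta$ there are at least two nonconstant optimizers.
\item If $\theta_\star<\theta<\theta_c$, then $0<\lT<\theta$, and at $\lambda=\lT$ a nonconstant optimizer coexists with the constant one.
\end{enumerate}
\end{theorem}

It remains to consider $\theta=\theta_\star$, where minimizing sequences may concentrate.

\begin{theorem}\label{thm:star}
Let $\theta=\theta_\star$.
\begin{enumerate}
\item If $2<p\le p_2$, then $\mu(\theta_\star,\lambda)=\min\{\lambda,\mu_\infty\}$. The constant is the only optimizer for $\lambda\le\mu_\infty$, and there is no optimizer for $\lambda>\mu_\infty$.
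\item If $p>p_2$, there is $\lambda_\infty>\theta_\star$ such that $\mu(\theta_\star,\lambda)=\mu_\infty$ if and only if $\lambda\ge\lambda_\infty$. For $\lambda\le\lambda_\infty$ there is a unique optimizer, which is constant if and only if $\lambda\le\theta_\star$. There is no optimizer for $\lambda>\lambda_\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
In Theorem \ref{thm:large} we do not count the values of $\lambda$ at which uniqueness fails. We expect only one, but we have not proved this. Our method does not cover spheres of dimension two or more.
\end{remark}

\subsection{Applications}

\paragraph{Example 1 ($p=4$).} Here $\theta^\#=2/3$ and $\theta_c=2/5$. Thus
\[
\|u\|_4^5\le\left(5\|u'\|_2^2+\|u\|_2^2\right)\|u\|_2^3 .
\]

\paragraph{Example 2 ($p=10$).} Here $\theta^\#=8/11$ and $\theta_c=\theta_\star=2/5$. We obtain an inequality with the exponents of the real line and the constant given by linearization:
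\[
\|u\|_{10}^5\le\left(20\|u'\|_2^2+\|u\|_2^2\right)\|u\|_2^3 .
\]

\paragraph{Example 3 (metric graphs).} Theorem \ref{thm:main} gives a nonlinear form of Nicaise's bound \cite{N} on the spectral gap.

\begin{corollary}\label{cor:graph}
Let $\G$ be a compact connected metric graph of total length $\ell$, with the measure $dx/\ell$. If $\theta\ge\theta_c$, then every $u\in H^1(\G)\setminus\{0\}$ satisfies
\[
\frac{\ell^2}{\pi^2}\|u'\|_2^2\ge\frac{\theta}{p-2}\left(\|u\|_p^{2/\theta}\|u\|_2^{2-2/\theta}-\|u\|_2^2\right).
\]
If $\theta<\theta_c$, this fails when $\G$ is an interval.
\end{corollary}

\subsection{Structure of the paper}

Section \ref{sec:branch} contains the phase-plane analysis and the study of the fold function (Theorem \ref{thm:Theta}). In Section \ref{sec:opt} we reduce \eqref{eq:mu} to a problem in one variable and prove the results stated above.

\section{Characterization of the branch of periodic bound-states}\label{sec:branch}

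Let $a:=p/2$, so that $1/a+1/b=1$ and $\theta_\star=1/(2b)$. Solutions of
\begin{equation}\label{eq:ode}
-v''+v=v^{p-1},\qquad v>0,
\end{equation}
satisfy $-\frac12v'^2+f(v)=C$, where $f(v)=\frac12v^2-\frac1pv^p$. The nonconstant periodic ones correspond to $0<C<f(1)=1/(2b)$. We parametrize them by
\[
C=\frac{e^{-bt}}{2b},\qquad t>0.
\]
Let $v_t$ be the solution with maximum at $0$, and let $\Per(t)$ be its minimal period. Put $v_0\equiv1$ and $\Per(0)=2\pi/\sqrt{p-2}$. Then $\Per$ is analytic on $[0,\infty)$. Indeed, if $v=V(\eta)$ is the increasing analytic function defined by $f(1)-f(v)=\eta^2/2$, then $\Per=\int_0^{2\pi}V'(\sqrt{2(f(1)-C)}\sin\phi)\,d\phi$.

For $u\in H^1(\Sp)\setminus\{0\}$, write
\[
X[u]:=(p-2)\frac{\|u'\|_2^2}{\|u\|_2^2},\qquad N[u]:=\frac{\|u\|_p^2}{\|u\|_2^2}\ge1.
\]
Along the branch, we set
\[
u_t(x):=v_t\Big(\frac{\Per(t)x}{2\pi}\Big),\qquad T(t):=\frac{\Per(t)}{\Per(0)},\qquad X(t):=X[u_t],\qquad N(t):=N[u_t].
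\]
The \emph{fold function} is
\[
\Theta:=\frac{X'}{(X+T^2)'}.
\]

\begin{theorem}[Qualitative behavior of $\Theta$]\label{thm:Theta}
The functions $T,X,N,\Theta$ are analytic on $[0,\infty)$, with $T'>0$, $X'>0$ and $\Theta(0)=\theta_\bullet$. As $t\to\infty$,
\[
T\to\infty,\qquad X\to\infty,\qquad XN^{-1/\theta_\star}\to\mu_\infty,\qquad\Theta\to\theta_\star.
\]
Moreover:
\begin{enumerate}
\item If $p\le p_1$, then $\Theta'<0$ on $(0,\infty)$. If $p>p_1$, then $\Theta'(0)>0$.
\item If $p\le7$, then $\Theta>\theta_\star$ on $(0,\infty)$. If $p>7$, there is $t_0>0$ such that $\Theta<\theta_\star$ on $[0,t_0)$ and $\Theta>\theta_\star$ on $(t_0,\infty)$.
\item If $p_1<p\le10$, then $\Theta\le8/13$.
\end{enumerate}
\end{theorem}

The inequality $T'>0$ is known \cite{BDL,MY,Y}, and its analogue for the $p$-Laplacian was recently analyzed in \cite{GMN,LLT}. We obtain it again along the way. The theorem is proved at the end of this section.

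\subsection{Preliminaries: a convolution equation for the period}

Laplace transforms of period functions were used by Rothe \cite{R} for the Lotka--Volterra system. Equations like \eqref{eq:conv} below are standard for infinitely divisible laws, and the log-concavity in Lemma \ref{lem:y} is akin to a theorem of Yamazato \cite{Ym}. We give direct proofs.

\begin{lemma}\label{lem:conv}
For $z>0$,
\begin{equation}\label{eq:Laplace}
\widehat T(z):=\int_0^\infty e^{-zt}T(t)\,dt=\frac{a^{z/a}\,b^{z/b}}{\sqrt{2\pi ab}}\,\frac{\Gamma(z/a)\Gamma(z/b)}{\Gamma(z+\frac12)}.
\end{equation}
Consequently,
\begin{equation}\label{eq:conv}
tT(t)=\int_0^t(1+\kappa(s))\,T(t-s)\,ds,\qquad \kappa(t):=\frac12\left(\coth\frac{at}2+\coth\frac{bt}2-\frac1{\sinh(t/2)}\right).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $v^{p-2}=e^{-t+\sigma/b}$ in the first integral gives $v'^2=v^2(1-e^{-t}W(\sigma))$, where $W(\sigma)=\frac1ae^{\sigma/b}+\frac1be^{-\sigma/a}\ge1$. Since $dv/v=d\sigma/p$,
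\[
\Per(t)=\frac1a\int_{\{W<e^t\}}\frac{d\sigma}{\sqrt{1-e^{-t}W(\sigma)}}.
\]
By Tonelli's theorem, the Laplace transform of $a\Per$ is the product of two Beta integrals,
\[
\int_0^\infty\frac{e^{-zs}\,ds}{\sqrt{1-e^{-s}}}=\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+\frac12)},\qquad\int_\R W^{-z}d\sigma=a^{z/a}b^{z/b}\,\frac{\Gamma(z/a)\Gamma(z/b)}{\Gamma(z)}.
\]
As $p-2=2a/b$, this proves \eqref{eq:Laplace}. With $\psi=\Gamma'/\Gamma$, Gauss's integral for $\psi$ gives, for $c>0$,
\begin{align*}
\frac1c\Big(\log\frac zc-\psi\Big(\frac zc\Big)\Big)&=\int_0^\infty e^{-zt}\Big(\frac1{1-e^{-ct}}-\frac1{ct}\Big)dt,\\
\psi\Big(z+\frac12\Big)-\log z&=\int_0^\infty e^{-zt}\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)dt.
\end{align*}
Add the first identity for $c=a$ and $c=b$ to the second. We find that $-\widehat T'/\widehat T$ is the Laplace transform of $1+\kappa$. Injectivity of the transform yields \eqref{eq:conv}.
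\end{proof}

We will use the constants
\[
k:=\frac{2(a+b)+1}{24}=\frac{(p-1)(p+2)}{24(p-2)},\qquad K:=\frac{a^3+b^3+1}{120}.
\]

\begin{lemma}\label{lem:kappa}
The function $\kappa$ is smooth on $[0,\infty)$, with $\kappa(0)=\kappa''(0)=0$ and $\kappa'(0)=k$. For $t>0$,
\[
\frac t{3+t}\le\kappa<1,\qquad\kappa'>0,\qquad -Kt\le\kappa''<0 .
\]
\end{lemma}

\begin{proof}
Let $x=t/2$ and $L(x)=\coth x-1/x=\sum_{j\ge1}2x/(x^2+j^2\pi^2)$. Then
\begin{equation}\label{eq:kL}
2\kappa(t)=L(ax)+L(bx)+L(x)-L(x/2),
\end{equation}
which gives the smoothness and the values at $0$.

The function $H(x)=x^3\cosh x/\sinh^3x$ decreases from $H(0)=1$. Indeed, $H'<0$ is equivalent to $3\sinh2x<2x(2+\cosh2x)$, which follows by comparing Taylor coefficients. Since $a,b>1$,
\[
8\kappa''(t)=\frac2{x^3}\Big(\frac{H(ax)}a+\frac{H(bx)}b\Big)-\frac{1+\cosh^2x}{\sinh^3x}\le-\frac{(\cosh x-1)^2}{\sinh^3x}<0.
\]
As $\kappa\to1$ at infinity, we get $\kappa'>0$ and $\kappa<1$.

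Next, $L''=2(H-1)/x^3<0$, and termwise differentiation gives $-L''\le\sum_j12x/(j\pi)^4=2x/15$. With \eqref{eq:kL}, this proves $\kappa''\ge-Kt$.

Finally, $L(x)\ge x/(3+x)$: use $L\ge x/3-x^3/45$ for $x\le3/2$ and $L\ge1-1/x$ for $x\ge3/2$. Since $L$ is increasing, \eqref{eq:kL} and convexity give
\[
\kappa\ge\frac12\Big(\frac t{6/a+t}+\frac t{6/b+t}\Big)\ge\frac t{3+t}.\qedhere
\]
\end{proof}

From now on,
\[
y:=T'/T,\qquad r:=1/y,\qquad Y:=ty,\qquad\rho(t,s):=T(t-s)/T(t).
\]

\begin{lemma}\label{lem:y}
We have $y(0)=k$, $y'(0)=-k^2/2$, and $y>0>y'$ on $[0,\infty)$. For $t>0$,
\begin{gather}
Y'\ge\frac{\kappa'}{1+\kappa}>0,\qquad\log(1+\kappa)\le Y\le\kappa,\label{eq:Y}\\
\frac1k\Big(1+\frac Y2\Big)\le r\le\frac t\kappa+\frac t2,\label{eq:r}\\
-(t^2T^2y')'\le tT^2\Big(y^2+\frac{Kt}{1+Y}\Big).\label{eq:z}
\end{gather}
\end{lemma}

\begin{proof}
Let $g:=(tT')'/T=y+ty'+ty^2$. Equation \eqref{eq:conv} and its first two derivatives read
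\begin{equation}\label{eq:three}
t=\int_0^t(1+\kappa)\rho\,ds,\qquad Y=\int_0^t\kappa'\rho\,ds,\qquad g=k+\int_0^t\kappa''\rho\,ds .
\end{equation}
Hence $y>0$, $\rho\le1$ and $Y\le\kappa$. Also $g(0)=k$ and $g'(0)=0$, which gives $y(0)$ and $y'(0)$.

Consider the measure on $[0,t]$
\[
d\nu_t:=(1+\kappa(s))\Big[\rho(t,s)\big(y(t-s)-y(t)\big)\,ds+\frac{\delta_t}{T(t)}\Big].
\]
For continuous $\varphi$,
\begin{equation}\label{eq:nu}
\frac d{dt}\int_0^t\varphi(s)\rho(t,s)\,ds=\int\frac{\varphi}{1+\kappa}\,d\nu_t .
\end{equation}
By \eqref{eq:three}, $\nu_t$ has total mass one, and
\[
Y'=\int\frac{\kappa'}{1+\kappa}\,d\nu_t,\qquad g'=\int\frac{\kappa''}{1+\kappa}\,d\nu_t.
\]
Moreover, differentiating the definition of $g$ gives
\begin{equation}\label{eq:zid}
(t^2T^2y')'=tT^2(g'-y^2).
\end{equation}
Suppose that $y'$ has a first zero $t_1>0$. Then $\nu_t\ge0$ and $g'\le0$ for $t\le t_1$, so \eqref{eq:zid} gives $y'(t_1)<0$, a contradiction. Thus $y'<0$, and every $\nu_t$ is a probability measure.

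Since $\kappa'/(1+\kappa)$ is decreasing, we obtain the first inequality in \eqref{eq:Y}. Integrating it gives $Y\ge\log(1+\kappa)$. Since $s/(1+\kappa(s))$ is increasing, $-g'\le Kt/(1+\kappa)\le Kt/(1+Y)$, which proves \eqref{eq:z}.

Finally, $\rho(t,s)\le e^{-sy(t)}$ and $\kappa'\le k$, so \eqref{eq:three} gives $Y\le kr(1-e^{-Y})$. The lower bound in \eqref{eq:r} follows from $Y/(1-e^{-Y})\ge1+Y/2$. The upper bound follows from $Y\ge\log(1+\kappa)\ge2\kappa/(2+\kappa)$.
\end{proof}

In particular, $r'>0$ and $r'(0)=1/2$. By \eqref{eq:Y},
\begin{equation}\label{eq:growth}
r'<\frac1Y,\qquad t<r=O(t),\qquad T\to\infty,\qquad T=O(t)\quad\text{as }t\to\infty,
\end{equation}
where the two strict inequalities hold for all $t>0$.

\subsection{Computation of the fold function}

Let $A$, $M$ and $P$ be the integrals of $v_t'^2$, $v_t^2$ and $v_t^p$ over one period. Testing \eqref{eq:ode} with $v_t$, and integrating the first integral, we find
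\[
A+M=P,\qquad M=(2b-1)A+e^{-bt}\Per.
\]
Since $A=2\int\sqrt{2(f(v)-C)}\,dv$, we have $A'=\frac12e^{-bt}\Per$ and $A(0)=0$. Define $Z:=e^{-bt}\Per/M$. Then
\begin{equation}\label{eq:Z}
\frac1Z=1+\Big(b-\frac12\Big)\int_0^te^{bs}\rho(t,s)\,ds,\qquad Z'=-\frac Z2\big(2b-Z-2(1-Z)y\big),
\end{equation}
and
\begin{equation}\label{eq:XN}
X=\frac{T^2A}{M}=\frac{T^2(1-Z)}{2b-1},\qquad N^{2b}=\Big(\frac PM\Big)^{2b-2}\frac{\Per^2}{M^2}=\Big(\frac{2b-Z}{2b-1}\Big)^{2b-2}e^{2bt}Z^2 .
\end{equation}
By \eqref{eq:nu}, $Z'<0$, and hence $X'>0$. We have $Z(0)=1$, and $Z$ decays exponentially because $\rho\ge1/T$. Thus $X\to\infty$. By \eqref{eq:Z} and \eqref{eq:Laplace},
\[
\lim_{t\to\infty}\frac{e^{-bt}T}{Z}=\Big(b-\frac12\Big)\widehat T(b)=\frac{a^{b-1}\,\Gamma(b)}{\sqrt{2\pi(b-1)}\,\Gamma(b-\frac12)} .
\]
Inserting this in \eqref{eq:XN} and using $a=b/(b-1)$, we obtain $XN^{-2b}\to\mu_\infty$.

Differentiating $X$ gives $X'/(T^2)'=(1+\chi)/(2b-1)$, where
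\begin{equation}\label{eq:chi}
\chi:=\frac Z4\big[(2b-Z)r-6+2Z\big]=\frac Z4\big[(2b-Z)(r-2)+4b-6\big].
\end{equation}
Therefore $\chi>-1$ and
\begin{equation}\label{eq:Thetachi}
\Theta=\frac{1+\chi}{2b+\chi}.
\end{equation}
This is an increasing function of $\chi$, equal to $\theta_\star$ when $\chi=0$. It follows that $\Theta(0)=1/(1+4k)=\theta_\bullet$ and $\Theta\to\theta_\star$. One more differentiation, using \eqref{eq:Z}, yields
\begin{equation}\label{eq:G}
\chi'=\frac{Z(2b-Z)}4\,(r'-G),\qquad G:=\Big(1-\frac{2(1-Z)}{(2b-Z)r}\Big)\big((b-Z)r-3+2Z\big).
\end{equation}
At the origin,
\begin{equation}\label{eq:G0}
r'(0)-G(0)=\frac32-\frac{b-1}k=\frac32-\frac{48}{(p-1)(p+2)},
\end{equation}
which has the sign of $p-p_1$.

\subsection{Monotonicity analysis of $\Theta$: the case $p\le p_1$}

Let $b_1$ and $k_1$ be the values of $b$ and $k$ at $p=p_1$. Then
\begin{equation}\label{eq:b1}
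k_1=\tfrac23(b_1-1),\qquad1.5965<b_1<1.5967,\qquad0.3977<k_1<0.3978 .
\end{equation}
The condition $p\le p_1$ means $b\ge b_1$. We prove that $r'<G$ on $(0,\infty)$, treating two ranges of $b$ separately.

\begin{lemma}\label{lem:fine}
If $b_1\le b\le8/3$, then $r'<G$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Constants.} The function $c:=a+b=b^2/(b-1)$ is convex in $b$, with minimum $4$. It equals $64/15$ at $b=8/3$, and $12k_1-\frac12\in(64/15,4.28)$ at $b=b_1$. Hence $4\le c<4.28$ and $k\le k_1$. The quotient
\[
\frac K{k^3}=\frac{576}5\,\frac{c^3-3c^2+1}{(2c+1)^3}
\]
increases with $c\ge4$ and is less than $3.23$ at $c=4.28$. Together with \eqref{eq:b1}, this gives
\[
K\le\tfrac{13}4k^3,\qquad b-\tfrac12\ge\tfrac{11}4k .
\]
Set $\tau:=kt$, $\xi:=kr-1>0$ and $\zeta:=1-Z$. Then $\tau=(1+\xi)Y$, so \eqref{eq:r} implies
\begin{equation}\label{eq:tauxi}
Y\le2\xi,\qquad\tau\le2\xi(1+\xi).
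\end{equation}
As $\rho\ge e^{-ks}\ge e^{-s/2}$, \eqref{eq:Z} gives $1/Z\ge e^{(b-1/2)t}$. Thus $\zeta\ge1-e^{-11\tau/4}$. Using concavity and $e^{11/5}>9$, we get
\begin{equation}\label{eq:zeta}
\zeta\ge\tau\quad\text{for }\tau\le\tfrac45,\qquad\zeta\ge\tfrac89\quad\text{for }\tau\ge\tfrac45 .
\end{equation}

\emph{Step 2. A lower bound for $G$.} We claim that
\begin{equation}\label{eq:Glow}
G\ge\frac12+\frac32\xi+\frac\zeta4(1+7\xi).
\end{equation}
Write
\[
G=\Big(1-\frac{2\zeta}{(2b-1+\zeta)r}\Big)\big((b-1)r-1+\zeta(r-2)\big).
\]
For fixed $\zeta$, both factors are positive and nondecreasing in $b\ge b_1$ and $r\ge1/k_1$. We may therefore replace $b$ by $b_1$, and $r$ by $\bar r:=(1+\xi)/k_1$. With $\bar y=1/\bar r$, the resulting expression is
\[
(b_1-1)\bar r-1+\zeta\,(\bar r-2-F(\zeta)),\qquad F(\zeta):=2\,\frac{b_1-1-\bar y+\zeta(1-2\bar y)}{2b_1-1+\zeta}.
\]
The derivative $F'$ has the sign of $b_1-(4b_1-3)\bar y$, which is positive because $\bar y\le k_1$. So $F(\zeta)\le F(1)=1-3\bar y/b_1$. By \eqref{eq:b1}, $(b_1-1)\bar r=\frac32(1+\xi)$ and
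\[
\bar r-3+\frac{3\bar y}{b_1}\ge2.51(1+\xi)-3+\frac{0.74}{1+\xi}\ge0.25+1.77\xi .
\]
This proves \eqref{eq:Glow}.

\emph{Step 3. The range $\tau\le4/5$.} By Lemma \ref{lem:kappa}, $\kappa\ge\tau(1-\frac{13}{24}\tau^2)$. Then \eqref{eq:r} gives
\[
1+\xi\le\frac1{1-\frac{13}{24}\tau^2}+\frac\tau2\le1+\frac54\tau .
\]
The last inequality holds because the middle term is convex, equals $1$ at $\tau=0$, and equals $\frac{75}{49}+\frac25<2$ at $\tau=\frac45$. Hence $\xi\le1$ and $Y(2+\frac52\tau)\ge2\tau$. Consequently,
\[
(1+Y)\Big[(1+Y)(1+\tau)+\frac\tau2\Big]\ge1+\frac32\tau+Y\Big(2+\frac52\tau\Big)>1+\frac{13}4\tau .
\]
By \eqref{eq:tauxi}, $y^2=k^2/(1+\xi)^2\le k^2/(1+Y)$. Thus \eqref{eq:z} yields
\[
-(t^2T^2y')'\le k^2tT^2\,\frac{1+\frac{13}4\tau}{1+Y}<k^2tT^2\Big[(1+Y)(1+\tau)+\frac\tau2\Big]=\Big(\frac{k^2}2t^2T^2(1+\tau)\Big)' .
\]
Integrating from $0$, we obtain $r'=-r^2y'<\frac12(1+\tau)(1+\xi)^2$. With \eqref{eq:Glow} and \eqref{eq:zeta},
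\[
G-r'>\frac12+\frac32\xi+\frac\tau4(1+7\xi)-\frac12(1+\tau)(1+\xi)^2=\frac{1-\xi}4\big[2\xi-\tau(1-2\xi)\big].
\]
The last bracket is clearly positive if $\xi\ge1/2$. Otherwise, \eqref{eq:tauxi} bounds it below by $2\xi^2(1+2\xi)$.

\emph{Step 4. The range $\tau\ge4/5$.} Now $\xi>3/10$ by \eqref{eq:tauxi}, and $G\ge(13+55\xi)/18$ by \eqref{eq:Glow} and \eqref{eq:zeta}. Therefore
\[
\tau G\ge\frac{26+110\xi}{45}>1+\xi .
\]
This means $G>1/Y$, and \eqref{eq:growth} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:crude}
If $b\ge8/3$, then $r'<G$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Here $a\le8/5$, so $k=(2ab+1)/24\le\frac3{20}b$. Also $K/k\le b^2/10$, since $a^3\le ab^2$ and $2\le b^2$. In
\[
yG=\Big(1-\frac{2(1-Z)y}{2b-Z}\Big)\big(b-Z-(3-2Z)y\big),
\]
the first factor is at least $1-k/b\ge\frac{17}{20}$. The second is affine in $Z\in[0,1]$, so it is at least $\min\{b-3k,\,b-1-k\}\ge\frac{19}{40}b$. Hence $yG>\frac25b$.

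If $t\ge5/(2b)$, then $yr'<1/t\le\frac25b$ by \eqref{eq:growth}. If $t\le5/(2b)$, we use \eqref{eq:Y} together with $y\le k$, $\kappa\le kt$ and $\kappa'\ge k-Kt^2/2>0$:
\[
yr'=\frac1t\Big(1-\frac{Y'}y\Big)\le\frac1t\Big(1-\frac{1-Kt^2/(2k)}{1+kt}\Big)\le k+\frac{Kt}{2k}\le\frac{11}{40}b<\frac25b.\qedhere
\]
\end{proof}

\subsection{The case $p>p_1$ and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:Theta}]
The statements preceding item 1 have already been proved. Item 1 follows from \eqref{eq:Thetachi}--\eqref{eq:G0} and Lemmas \ref{lem:fine} and \ref{lem:crude}.

For item 2 we must find the sign of $\chi$. If $p\le p_1$, then $\chi$ decreases strictly to $0$, so it is positive. If $p_1<p<6$, then $b>3/2$ and $k<5/12$. Hence $r>2$, and $\chi>0$ by \eqref{eq:chi}.

Let $p\ge6$, that is, $b\le3/2$. At a zero of $\chi$ in $[0,\infty)$, \eqref{eq:chi} gives $r\ge2$ and
\[
(b-Z)r-3+2Z=-\frac Z2(r-2)\le0.
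\]
The first factor of $G$ is positive there, so $G\le0<r'$. By \eqref{eq:G}, $\chi'>0$ at every zero of $\chi$. Now $\chi>0$ for large $t$, because $r>t$. Also, $\chi(0)$ has the sign of $\theta_\bullet-\theta_\star$, which is the sign of $7-p$. Item 2 follows.

In item 3 we have $5/4\le b\le8/5$ and $k\le9/16<b$. Thus $1/Z\ge1+(b-\frac12)t$ by \eqref{eq:Z}. Moreover, $r\le3+\frac32t$ by \eqref{eq:r} and Lemma \ref{lem:kappa}. Therefore
\[
4\chi\le Z(2br-4)\le\frac{6b-4+3bt}{1+(b-\frac12)t}\le\max\Big\{6b-4,\frac{3b}{b-\frac12}\Big\}\le\frac{28}5,
\]
and \eqref{eq:Thetachi} gives $\Theta\le8/13$.
\end{proof}

\section{Optimizers on the circle}\label{sec:opt}

\subsection{Reduction to a problem in one variable}

The quotient in \eqref{eq:mu} is $(X[u]+\lambda)N[u]^{-1/\theta}$. For $\theta,\lambda>0$ and $t\ge0$, put
\[
q_{\theta,\lambda}:=(X+\lambda)N^{-1/\theta},\qquad\Lambda_\theta:=\theta(X+T^2)-X .
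\]
Note that $q_{\theta,\lambda}(0)=\lambda$ and $\Lambda_\theta(0)=\theta$. The use of the case $\theta=1$ to parametrize the solutions for other $\theta$ goes back at least to \cite{BD}.

\begin{lemma}\label{lem:red}
The function $N$ is an increasing bijection from $[0,\infty)$ onto $[1,\infty)$. The infimum of the quotient in \eqref{eq:mu} is $\inf_{t\ge0}q_{\theta,\lambda}(t)$, and the optimizers are exactly the $u_t$ for which $t$ attains this infimum. Moreover,
\begin{equation}\label{eq:signs}
\operatorname{sign}q_{\theta,\lambda}'=\operatorname{sign}(\Lambda_\theta-\lambda),\qquad\operatorname{sign}\Lambda_\theta'=\operatorname{sign}(\theta-\Theta).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and consider first \eqref{eq:mu} with $\theta=1$ and $\lambda=T(t)^2>1$. By compactness there is a minimizer $u$, and it is nonconstant because $\lambda>\theta$. The function $|u|$ is also a minimizer, so it solves $-(p-2)w''+\lambda w=cw^{p-1}$ for some $c>0$. By uniqueness for the Cauchy problem it does not vanish, and we may assume $u>0$. Its minimal period is $2\pi$: if it were $2\pi/j$ with $j\ge2$, then $u(\cdot/j)$ would have a smaller quotient. After rescaling, $u$ solves \eqref{eq:ode} with minimal period $\Per(0)\sqrt\lambda=\Per(t)$. Since $\Per$ is injective, $u$ is identified with $u_t$. Thus, for every $u\ne0$,
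\begin{equation}\label{eq:support}
\frac{X[u]+T(t)^2}{N[u]}\ge\frac{X(t)+T(t)^2}{N(t)},
\end{equation}
with equality only for multiples of translates of $u_t$.

Take $u=u_s$ in \eqref{eq:support} and differentiate at $s=t$. This gives
\begin{equation}\label{eq:env}
X'=(X+T^2)\,N'/N,
\end{equation}
which extends to $t=0$ by continuity. So $N'>0$, and $N\to\infty$ by Theorem \ref{thm:Theta}.

If $u$ is nonconstant, then $N[u]=N(t)$ for a unique $t>0$. By \eqref{eq:support}, $X[u]\ge X(t)$, with equality only if $u$ is identified with $u_t$. This proves the second assertion. Finally, by \eqref{eq:env},
\[
q_{\theta,\lambda}'=\frac{N'}{\theta N^{1+1/\theta}}(\Lambda_\theta-\lambda),\qquad\Lambda_\theta'=(X+T^2)'(\theta-\Theta).\qedhere
\]
\end{proof}

By Theorem \ref{thm:Theta}, $\Theta$ attains its maximum, and
\[
\widehat\theta:=\max_{t\ge0}\Theta(t)>\theta_\star .
\]

\begin{lemma}\label{lem:general}
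Let $\theta>\theta_\star$. Then $\lT>0$ and optimizers exist for every $\lambda>0$. Moreover:
\begin{enumerate}
\item The constant is the only optimizer for $\lambda<\lT$, and it is not an optimizer for $\lambda>\lT$.
\item If $\lT<\theta$, there are both constant and nonconstant optimizers at $\lambda=\lT$.
\item If $\theta\ge\widehat\theta$, the optimizer is unique for every $\lambda$, and it is constant if and only if $\lambda\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:Theta}, $XN^{-1/\theta}\to\infty$, so $q_{\theta,\lambda}$ attains its infimum. For $t>0$, the difference $q_{\theta,\lambda}-\lambda$ has the sign of $E-\lambda$, where $E:=X/(N^{1/\theta}-1)>0$. Hence $\lT=\inf E$. We have $E\to\infty$ as $t\to\infty$, and $E\to\theta$ as $t\to0$ by \eqref{eq:env}. This gives $\lT>0$ and items 1 and 2.

If $\theta\ge\widehat\theta$, then $\Lambda_\theta$ is strictly increasing, because $\Theta$ is analytic and nonconstant. Item 3 follows from \eqref{eq:signs}.
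\end{proof}

\subsection{The scale-invariant exponent}

By \eqref{eq:XN}, $\Lambda_{\theta_\star}=\theta_\star T^2Z$, which tends to $0$ at infinity. By \eqref{eq:signs} and Theorem \ref{thm:Theta}, this function is strictly decreasing if $p\le7$. If $p>7$, it increases strictly on $[0,t_0]$ and then decreases strictly. In this subsection we write $q_\lambda=q_{\theta_\star,\lambda}$. Recall that $q_\lambda\to\mu_\infty$ as $t\to\infty$.

\begin{lemma}\label{lem:R}
The function $R$ is strictly increasing on $(2,\infty)$, and $R(7)<1<R(10)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:R} gives
\[
\frac{d\log R}{db}=\Big[2\log\Big(1+\frac1{2(b-1)}\Big)-\frac1{b-1}\Big]+\Big[\frac1b-2\psi\Big(b+\frac12\Big)+2\psi(b)\Big].
\]
The first bracket is negative. So is the second, since $\psi$ is strictly concave and $\psi(b+1)-\psi(b)=1/b$. As $b$ decreases with $p$, $R$ is increasing. For $p=7$, the function $q_{\theta_\star}$ decreases strictly from $\theta_\star$ to $\mu_\infty$, so $R(7)<1$. Lastly,
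\[
R(10)=\frac{10\,\Gamma(5/4)^2}{\sqrt3\,\pi\,\Gamma(3/4)^2}=1.005\ldots\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Let $\lambda\le\theta_\star$. By \eqref{eq:signs}, $q_\lambda$ is either strictly decreasing, or strictly increasing and then strictly decreasing. Hence
\begin{equation}\label{eq:ends}
q_\lambda(t)>\min\{\lambda,\mu_\infty\}\qquad\text{for all }t>0,\ \lambda\le\theta_\star .
\end{equation}
If $p\le p_2$, then $\mu_\infty\le\theta_\star$, and \eqref{eq:ends} proves item 1 for $\lambda\le\mu_\infty$. For $\lambda>\mu_\infty$, we have $q_\lambda>q_{\mu_\infty}\ge\mu_\infty$, so the infimum is $\mu_\infty$ and is not attained.

Let $p>p_2$, so that $p>7$ and $\mu_\infty>\theta_\star$. The range $\lambda\le\theta_\star$ is covered by \eqref{eq:ends}. Set $\bar\lambda:=\Lambda_{\theta_\star}(t_0)$. For $\theta_\star\le\lambda<\bar\lambda$, the function $q_\lambda$ has exactly one local minimum point $t_\lambda$. It lies in $[0,t_0)$ and is positive if $\lambda>\theta_\star$. After $t_\lambda$, the function increases and then decreases strictly to $\mu_\infty$.

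The value $m(\lambda):=\min_{[0,t_0]}q_\lambda$ is continuous and strictly increasing in $\lambda$. We have $m(\theta_\star)=\theta_\star<\mu_\infty$. Also $m(\bar\lambda)>\mu_\infty$, because $q_{\bar\lambda}$ is strictly decreasing. Let $\lambda_\infty$ be the solution of $m(\lambda_\infty)=\mu_\infty$. For $\theta_\star\le\lambda\le\lambda_\infty$, the only global minimum point is $t_\lambda$, and $\mu=m(\lambda)$. For $\lambda>\lambda_\infty$, we have $q_\lambda>q_{\lambda_\infty}\ge\mu_\infty$, so the infimum is $\mu_\infty$ and is not attained.
\end{proof}

\subsection{The threshold $\theta_c$}

Fix $t>0$. As $\theta$ runs over $(0,\infty)$, the quantity $\theta(N^{1/\theta}-1)$ decreases strictly from $\infty$ to $\log N$. By \eqref{eq:env}, $X>\log N$. There is therefore a unique $\vartheta(t)>0$, continuous in $t$, such that
\begin{equation}\label{eq:vartheta}
\vartheta(t)\big(N(t)^{1/\vartheta(t)}-1\big)=X(t).
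\end{equation}
Here $X$ and $N$ are given in terms of the period by \eqref{eq:Z} and \eqref{eq:XN}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The difference $q_{\theta,\theta}(t)-\theta$ has the sign of $\theta-\vartheta(t)$. By Lemma \ref{lem:red}, \eqref{eq:I} holds if and only if
\[
\theta\ge\theta_c:=\sup_{t>0}\vartheta(t).
\]
Lemma \ref{lem:general} gives $\theta_c\le\widehat\theta$.

If $\Theta>\theta$ on an interval $(0,\delta)$, then \eqref{eq:signs} shows that $\vartheta>\theta$ there. The same holds with both inequalities reversed. Hence $\vartheta\to\theta_\bullet$ as $t\to0$. If $p>p_1$, then $\Theta'(0)>0$, so $\vartheta>\theta_\bullet$ for small $t$. As $t\to\infty$, the function $q_{\theta,\theta}$ tends to $\infty$ if $\theta>\theta_\star$ and to $0$ if $\theta<\theta_\star$. Thus $\vartheta\to\theta_\star$, and $\theta_c\ge\max\{\theta_\bullet,\theta_\star\}$.

If $p\le p_1$, then $\widehat\theta=\theta_\bullet$ by Theorem \ref{thm:Theta}, which proves item 1. By Theorem \ref{thm:star}, \eqref{eq:I} holds at $\theta_\star$ if and only if $p\ge p_2$, which proves item 3. If $p_1<p<p_2$, it follows that $\theta_c$ exceeds both limits of $\vartheta$. The supremum is then attained at some $t_c>0$, and $u_{t_c}$ gives equality in \eqref{eq:I}. This is item 2.

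It remains to check that $\theta_c<\theta^\#$. We have $\theta_\bullet<\theta^\#$ for all $p>2$, and $\theta^\#>2/3$ for $p>4$. On the other hand, $\theta_\star<1/2$, and $\theta_c\le\widehat\theta\le8/13$ in the range of item 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
The decreasing rearrangement of $|u|$ on $[0,\ell]$ has the same $L^2$ and $L^p$ norms as $u$, and its Dirichlet integral is not larger \cite[Proposition 3.1]{AST}. Extend it evenly, rescale it to $\Sp$ and apply \eqref{eq:I}. If $\theta<\theta_c$, some $u_t$ violates \eqref{eq:I}. Since $u_t$ is even, its restriction to $[0,\pi]$, rescaled, is a counterexample on the interval.
\end{proof}

\subsection{Uniqueness and coexistence of optimizers}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Since $\widehat\theta=\theta_\bullet$, item 1 is contained in Lemma \ref{lem:general}. Let $\theta_\star<\theta<\theta_\bullet$, so that $\lT<\theta$ by Theorem \ref{thm:main}. As $\Theta$ decreases strictly from $\theta_\bullet$ to $\theta_\star$, the function $\Lambda_\theta$ is strictly decreasing and then strictly increasing. By \eqref{eq:signs}, $q_{\theta,\lambda}$ has at most one local minimum point in $(0,\infty)$. So there is at most one nonconstant optimizer for each $\lambda$, and Lemma \ref{lem:general} gives item 2.
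\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We first show that $\theta_c<\widehat\theta$. If $p\ge p_2$, this is the inequality $\theta_\star<\widehat\theta$. If $p<p_2$, there are two optimizers at $\theta=\lambda=\theta_c$, and item 3 of Lemma \ref{lem:general} forces $\theta_c<\widehat\theta$. Items 1 and 3 now follow from that lemma and Theorem \ref{thm:main}.

Let $\theta_c<\theta<\widehat\theta$. Since $\theta>\vartheta(t)$ for all $t>0$, the constant is the only optimizer for $\lambda\le\theta$. It is not an optimizer for $\lambda>\theta$. Suppose that $q_{\theta,\lambda}$ has a unique minimum point $t_\lambda$ for every $\lambda\ge\theta$. As $q_{\theta,\lambda}\ge XN^{-1/\theta}\to\infty$, the map $\lambda\mapsto t_\lambda$ is continuous. It satisfies $t_\theta=0$ and $\Lambda_\theta(t_\lambda)=\lambda$, so it is injective and unbounded. It is therefore an increasing bijection from $[\theta,\infty)$ onto $[0,\infty)$, and its inverse $\Lambda_\theta$ is increasing. By \eqref{eq:signs}, $\Theta\le\theta$ everywhere, which contradicts $\theta<\widehat\theta$.
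\end{proof}

\end{document}
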